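\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\up}[1]{\lceil #1\rceil_{R}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title{An Efficient Approximation Scheme for\\ Preemptive Scheduling with Batch Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ preemptable jobs on $m$ identical machines, where the jobs come in classes and a machine has to be set up whenever it turns to a new class. A job may be interrupted and moved, but it may not run on two machines at once. The best approximation ratio known for this problem has been $4/3+\eps$, and the existence of an approximation scheme has been open.

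We give an efficient polynomial time approximation scheme (EPTAS) without any restriction on the classes. Its running time is $2^{\oh(\eps^{-3/2}\log^3(1/\eps))}+n\cdot(1/\eps)^{\oh(1)}$, which is linear in $n$ for every fixed $\eps$. For classes of bounded size the first term drops to $2^{\oh(\eps^{-1}\log^2(1/\eps))}$. This is nearly optimal under the Exponential Time Hypothesis, and it improves the doubly exponential bound known for classes of one job. For fixed $m$ we give a fully polynomial scheme (FPTAS).
\end{abstract}

\section{Introduction}

Setup times make preemption costly: moving a job to another machine balances the load, but that machine has to be prepared first. This trade-off has been studied since the work of Monma and Potts~\cite{MP89}.

An instance consists of $m$ identical machines and $n$ jobs, which are partitioned into nonempty classes $C_1,\dots,C_c$. Job $j$ has a processing time $t_j\in\mathbb N$ and class $i$ has a setup time $s_i\in\mathbb N$. A machine does one thing at a time. Before it processes jobs of class $i$, initially or after working on another class, it must perform an uninterrupted setup of length $s_i$. A job may be cut into finitely many pieces, which may run on different machines but not at the same time. The goal is a schedule of minimum makespan. The problem is denoted by $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$.

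\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & $m$ variable & $m$ fixed\\ \hline
unrestricted & $2-(\lfloor m/2\rfloor+1)^{-1}$ in $\oh(n)$ \cite{MP93} & FPTAS *\\
 & $3/2$ in $\oh(n\log n)$ \cite{DJ19} & \\
 & $4/3+\eps$ in $\oh(n^2\log(1/\eps))$ \cite{DFJ25} & \\
 & EPTAS in $2^{\oh(\eps^{-3/2}\log^3(1/\eps))}+n(1/\eps)^{\oh(1)}$ * & \\ \hline
$|C_i|=1$ & $4/3+\eps$ \cite{SW99} & FPTAS *\\
 & EPTAS in $2^{2^{\oh(\eps^{-1}\log(1/\eps))}}n^2m\log m\log(nm)$ \cite{JKMR19} & \\
 & EPTAS in $2^{\oh(\eps^{-1}\log^2(1/\eps))}+n(1/\eps)^{\oh(1)}$ * & \\ \hline
\end{tabular}
\caption{Results for the preemptive problem. A star marks a result of this paper.}
\label{tab:results}
\end{table}

\para{Related results.}
Monma and Potts proved NP-hardness for two machines~\cite{MP89} and gave a linear-time algorithm whose ratio tends to $2$ as $m$ grows~\cite{MP93}. Chen~\cite{Chen93} obtained a ratio of about $3/2$ when every class fits on one machine. For unrestricted classes, Deppert and Jansen~\cite{DJ19} reached the ratio $3/2$ in time $\oh(n\log n)$. They asked whether an approximation scheme exists and suggested fixed $m$ as a first case. Deppert, Fischer and Jansen~\cite{DFJ25} improved the ratio to $4/3+\eps$. To our knowledge this is the best previous guarantee.

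Approximation schemes are known for special cases and for neighboring models. For classes of one job, Schuurman and Woeginger~\cite{SW99} gave a $(4/3+\eps)$-approximation, and a PTAS if all setup times are equal. Jansen, Klein, Maack and Rau~\cite{JKMR19} found an EPTAS for classes of one job and arbitrary setup times. Its running time is doubly exponential in $1/\eps$. They also gave an EPTAS for the splittable model, where a job may run in parallel with itself, and one for the non-preemptive model, where Jansen and Land~\cite{JL16} had found a PTAS.

\para{Our Contribution.}
We answer the question of Deppert and Jansen with an EPTAS for unrestricted classes (Theorem~\ref{thm:eptas}). For every fixed $\eps$ it runs in time $\oh(n)$, and its dependence on $1/\eps$ is singly exponential. For fixed $m$ we give an FPTAS (Theorem~\ref{thm:fptas}). If $m$ is part of the input, an FPTAS would imply $\mathrm P=\mathrm{NP}$, so both cases receive the strongest kind of scheme that they can have. For classes of bounded size, the dependence on $\eps$ also nearly matches a lower bound under the Exponential Time Hypothesis (ETH). For unrestricted classes a gap between the exponents $\eps^{-1}$ and $\eps^{-3/2}$ remains. See Table~\ref{tab:results}.

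\para{Algorithmic Ideas.}
We first replace each class by \emph{tracks}, which behave like classes of a single job. The replacement loses nothing, provided that the track lengths weakly majorize the processing times. This rests on the classical feasibility test for preemptive scheduling with a varying number of machines~\cite{Horn74,Schmidt84}.

Next we cancel cycles until machines and tracks form a forest, in the spirit of Lenstra, Shmoys and Tardos~\cite{LST90}. Our main structural result uses this forest to align all preempted tracks to a grid of only $\oh(1/\eps)$ cells. Time grids were already used in~\cite{JKMR19}, but there the number of layers is exponential in $1/\eps$.

Finally we cut large classes into classes of bounded size and reduce the number of class types. What remains is a multiple-choice integer program with few rows, which can be solved by the method of Jansen, Kahler, Pirotton and Tutas~\cite{JKPT24}.

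\section{Preliminaries}

\para{Notation.}
All time intervals are half-open, and $|D|$ is the length of an interval $D$. Auxiliary instances may have rational data and setup times equal to zero. Running times count arithmetic operations. We identify a class with the multiset of its processing times. For a finite multiset $A$ of positive numbers, $A(k)$ is the sum of its $k$ largest elements, or of all elements if there are fewer than $k$. We say that $\Lambda$ \emph{covers} $A$ if $\Lambda(k)\ge A(k)$ for all $k\ge1$. Covering is transitive. If $\Lambda$ covers $A$, then so do the $|A|$ largest elements of $\Lambda$.

If $m\ge n$, one machine per job is optimal, so we assume $m<n$. Put
\[
T_{\min}=\max\Big\{\frac1m\Big(\sum_i s_i+\sum_j t_j\Big),\ \max_{i}\max_{j\in C_i}(s_i+t_j)\Big\}.
\]
Deppert and Jansen~\cite[Appendix~A.2]{DJ19} show that $T_{\min}\le\OPT\le 2T_{\min}$.

\begin{definition}[Tracks, Layouts and Plans]
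A \emph{track} is a pair $(s,\lambda)$ of a \emph{setup} $s\ge0$ and a \emph{length} $\lambda>0$. Its \emph{size} is $s+\lambda$. A \emph{layout} of a finite family of tracks with \emph{horizon} $H$ gives every track $(s,\lambda)$ finitely many pairwise disjoint intervals $D\subseteq[0,H)$, its \emph{blocks}, such that
\begin{enumerate}[(i),nosep]
\item the blocks of the track satisfy $|D|>s$ and $\sum_D(|D|-s)\ge\lambda$, and
\item every point in time lies in at most $m$ blocks altogether.
\end{enumerate}
The \emph{window} of a block $[a,b)$ is $[a+s,b)$. A \emph{plan} for an instance consists of a multiset $\Lambda_i$ covering $C_i$ for every class $i$, together with a layout of all tracks $(s_i,\lambda)$ with $\lambda\in\Lambda_i$.
\end{definition}

By (ii) and greedy coloring of intervals, the blocks of a layout can be assigned to the $m$ machines so that blocks on the same machine are disjoint.

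\para{Properties.}
We will pay for most rounding steps by stretching time.

\begin{note}\label{note:stretch}
Consider a layout with horizon $H$ and let $\gamma\ge1$. If every track $(s,\lambda)$ is replaced by a track $(s',\lambda')$ with $s'\le\gamma s$ and $s'+\lambda'\le\gamma(s+\lambda)$, then the new tracks have a layout with horizon $\gamma H$.
\end{note}
\begin{proof}
Multiply all times by $\gamma$. A track has at least one block, so $\sum_D(\gamma|D|-s')\ge\gamma\lambda+(\gamma s-s')\ge\lambda'$.
\end{proof}

\begin{lemma}\label{lem:plans}
An instance has a schedule with makespan at most $H$ if and only if it has a plan with horizon $H$. The plan can be chosen with $|\Lambda_i|\le\min\{m,|C_i|\}$. Given a plan whose blocks are assigned to machines, the jobs of class $i$ can be scheduled in time polynomial in $|C_i|$ and the number of blocks of that class.
\end{lemma}
\begin{proof}
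Consider a schedule and a class $i$. Let $g(\tau)$ be the number of machines processing a job of class $i$ at time $\tau$. For $\ell=1,\dots,m$ let $A_\ell=\{\tau: g(\tau)\ge\ell\}$ and let $\lambda_\ell$ be the measure of $A_\ell$. Of any $k$ jobs of the class, at most $\min\{k,g(\tau)\}$ run at time $\tau$. Hence $C_i(k)\le\int\min\{k,g\}=\sum_{\ell\le k}\lambda_\ell$, so the positive $\lambda_\ell$ cover $C_i$.

Extend every maximal interval $[a,b)$ of $A_\ell$ to $[a-s_i,b)$. The connected components of the union of these intervals are the blocks of track $\ell$. They lie in $[0,H)$ and their windows contain $A_\ell$, which gives (i).

For (ii), let $\tau$ lie in $k\ge1$ blocks of class $i$. One of them belongs to a track $\ell\ge k$, so there is a time $\tau'\in A_\ell$ with $\tau'-s_i\le\tau\le\tau'$. At least $\ell$ machines process class $i$ at time $\tau'$. Each of them began its latest setup no later than $\tau'-s_i$, so it is devoted to class $i$ at time $\tau$. Summing over the classes gives (ii). Finally, keep only the $|C_i|$ longest tracks of class $i$.

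Conversely, consider a plan. Start every block with a setup on its machine. Now let $g(\tau)$ be the number of windows of class $i$ containing $\tau$. The windows of a single track are disjoint, so $\int\min\{k,g\}\ge\Lambda_i(k)\ge C_i(k)$. Cut time at the endpoints of these windows into intervals $E$, on which $g$ has a constant value $g_E$. Build a network with an arc of capacity $t_j$ from the source to each job $j\in C_i$, an arc of capacity $|E|$ from each job to each $E$, and an arc of capacity $g_E|E|$ from each $E$ to the sink. A cut with $k$ jobs on the source side has capacity at least
\[
\sum_{j\in C_i}t_j-C_i(k)+\sum_E\min\{k,g_E\}\,|E|\ \ge\ \sum_{j\in C_i}t_j .
\]
So a maximum flow distributes every job completely over the intervals. Inside each $E$, McNaughton's wrap-around rule~\cite{McN59} places these amounts on the $g_E$ available machines without running a job in parallel with itself.
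\end{proof}

The \emph{incidence graph} of a layout with a machine assignment has the machines and the tracks as nodes. It has one edge for each block, which joins the track of the block to its machine.

\begin{lemma}\label{lem:forest}
If a family of tracks has a layout with horizon $H$, then it has one whose incidence graph is a forest. In particular, this graph has no parallel edges.
\end{lemma}
\begin{proof}
Take a layout with horizon $H$ and the minimum number of blocks, and assign the blocks to machines. No two blocks of one track touch, since otherwise we could merge them. Suppose that the graph has a cycle, possibly of length two. Label the blocks along the cycle alternately \emph{growing} and \emph{shrinking}. Every machine and every track on the cycle has exactly one block of each kind.

For $\delta\ge0$ do the following on each machine of the cycle. Lengthen the growing block by $\delta$ at the end facing the shrinking block. Move all blocks between the two by $\delta$ towards the shrinking block. Shorten the shrinking block by $\delta$ at the end facing the growing block. The blocks on each machine stay disjoint and inside $[0,H)$, and the total length of the blocks of each track does not change.

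Increase $\delta$ from zero until the window of a shrinking block becomes empty or two blocks of the same track touch. At this moment the blocks of each track are still disjoint. In the first case, delete the blocks with empty windows. In the second case, merge the two blocks. Neither operation decreases $\sum_D(|D|-s)$ for any track, and (ii) is preserved. We obtain a layout with fewer blocks, a contradiction.
\end{proof}

\section{Overview}

Our main result is the following.

\begin{theorem}\label{thm:eptas}
For every $\eps\in(0,\frac12]$ there is a $(1+\eps)$-approximation for $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$ with running time
\[
2^{\oh(\eps^{-3/2}\log^3(1/\eps))}+n\cdot(1/\eps)^{\oh(1)}.
\]
If every class has at most $d$ jobs, the first term can be replaced by $2^{\oh(d\,\eps^{-1}\log^2(1/\eps))}$.
\end{theorem}

We derive it from a dual approximation in the sense of Hochbaum and Shmoys~\cite{HS87}, which is the subject of Section~\ref{sec:scheme}.

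\begin{theorem}\label{thm:dual}
Let $1/\eps\ge4^5$ be a power of $4$ and let $T\ge T_{\min}$. Algorithm~\ref{alg:main} runs within the time bounds of Theorem~\ref{thm:eptas} and has the following properties.
\begin{enumerate}[(i),nosep]
\item If it rejects $T$, then $T<\OPT$.
\item Otherwise it returns a feasible schedule with makespan at most $(1+50\eps)T$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Run Algorithm~\ref{alg:main} for $T=(1+k\eps)T_{\min}$ with $k=0,\dots,1/\eps$ and return the best schedule. One of these values lies in $[\OPT,(1+\eps)\OPT]$ and is accepted. So the ratio is at most $(1+\eps)(1+50\eps)\le1+52\eps$. It remains to scale $\eps$ by a constant factor.
\end{proof}

For a fixed number of machines, Lemmas~\ref{lem:plans} and~\ref{lem:forest} lead to a dynamic program. See Section~\ref{sec:fixed}.

\begin{theorem}\label{thm:fptas}
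For every $\eps\in(0,1]$ there is a $(1+\eps)$-approximation with running time $(n/\eps)^{\oh(m)}$.
\end{theorem}

The known lower bounds for $\mathrm P\,||\,C_{\max}$ carry over to our problem.

\begin{note}\label{note:lower}
Let $m$ be part of the input. Even for classes of one job, there is no FPTAS unless $\mathrm P=\mathrm{NP}$. Unless ETH fails, there is no approximation scheme with running time $2^{\oh((1/\eps)^{1-\delta})}+n^{\oh(1)}$ for any $\delta>0$.
\end{note}
\begin{proof}
Both statements hold for $\mathrm P\,||\,C_{\max}$, the first by strong NP-hardness and the second by Chen, Jansen and Zhang~\cite[Theorem~1]{CJZ18}. Take an instance of that problem with processing times $p_j\in\mathbb N$ and optimum $\OPT'$, and let $M=\lceil n/\eps\rceil$. Replace job $j$ by a class with setup time $Mp_j$ and one job of length $1$. Then $\OPT\le M\OPT'+n\le(1+\eps)M\OPT'$. Given a schedule with makespan $H$, assign job $j$ to a machine that performs a setup of its class. This gives makespan at most $H/M$. So a ratio of $1+\eps$ for our problem yields a ratio of $(1+\eps)^2$ for $\mathrm P\,||\,C_{\max}$.
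\end{proof}

\section{The Approximation Scheme}\label{sec:scheme}

Throughout this section, $1/\eps\ge4^5$ is a power of $4$ and time is scaled so that $T=1$. In particular, $s_i+t_j\le1$ for all $j\in C_i$.

\subsection{Grid Layouts}

A \emph{cell} is an interval $[k\eps,(k+1)\eps)$ with $k\in\mathbb Z_{\ge0}$, and a \emph{grid interval} is a union of consecutive cells. For a setup $s$ let $s^+=(\lfloor s/\eps\rfloor+1)\eps$, so that $s<s^+\le s+\eps$. The \emph{$s$-yield} of a union $U$ of cells is $\sum_D\max\{0,|D|-s^+\}$, where $D$ ranges over the maximal intervals of $U$.

\begin{definition}[Grid Layouts]
In a \emph{grid layout} with horizon $H$, every track is either \emph{aligned} or \emph{whole}.
\begin{enumerate}[(i),nosep]
\item An aligned track $(s,\lambda)$ has a \emph{footprint}, which is a union of cells in $[0,H)$ with $s$-yield at least $\lambda$.
\item There is a family of grid intervals in $[0,H)$, the \emph{containers}. Every whole track is put into one container. The sizes of the tracks in a container sum to at most its length.
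\item Every cell lies in at most $m$ footprints and containers altogether.
\end{enumerate}
\end{definition}

A grid layout gives a layout with the same horizon. The whole tracks of a container get one block each, placed one after another. The blocks of an aligned track are the maximal intervals of its footprint that are longer than $s^+$. This remains a layout if the setup of an aligned track is raised from $s$ to any value up to $s^+$. The converse direction costs only a constant number of cells.

\begin{theorem}\label{thm:grid}
Let $H$ be a multiple of $\eps$. If a family of tracks has a layout with horizon $H$, then it has a grid layout with horizon $H+18\eps$.
\end{theorem}
\begin{proof}
Take the layout of Lemma~\ref{lem:forest} and root every tree of the forest at a machine. The block joining a track to its parent is the \emph{head} of the track. All its other blocks are \emph{guests}. A guest joins a machine to its parent, so \emph{every machine has at most one guest}.

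Tracks with one block become whole, and all others become aligned. For every aligned track $x$ choose a machine $u_x$ that holds a guest of $x$. These machines are pairwise distinct. We modify the layout in three steps.
\begin{enumerate}[1.]
\item On every machine with a guest $[a,b)$, extend the guest to $[a,b+6\eps)$ and delay all later blocks by $6\eps$.
\item Shrink every block of an aligned track to the largest grid interval it contains, which may be empty. On each machine, the maximal subintervals of $[0,H+6\eps)$ that avoid these shrunk blocks become containers.
\item For every aligned track $x$ with setup $s<6\eps$, add the block $[H+6\eps,H+18\eps)$ on machine $u_x$.
\end{enumerate}
The footprint of an aligned track is the union of its resulting blocks. The blocks of the whole tracks are disjoint on each machine and each lies in a container, so (ii) holds. On each machine, the containers and the blocks of aligned tracks are disjoint, so (iii) holds.

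It remains to show (i) for an aligned track $(s,\lambda)$. To each of its original blocks $[a,b)$ we attach a possibly empty \emph{core}:
\[
\begin{array}{ll}
[\,a+s+2\eps,\ b+5\eps\,) & \text{for a guest,}\\[2pt]
[\,a+s+\delta+2\eps,\ b+\delta-\eps\,) & \text{for the head, where $\delta\in\{0,6\eps\}$ is its delay.}
\end{array}
\]
Step 2 removes less than $\eps$ at either end of a block, and $s^+\le s+\eps$. So every point of a core lies in a shrunk block, at least $s^+$ after its start. Hence the yield of the footprint is at least the measure of the union of the cores.

\textbf{Case $s\ge6\eps$.} The core of $[a,b)$ lies in $[a+6\eps,b+6\eps)$. The original blocks are disjoint, so the cores are disjoint too. The core of a guest is $3\eps$ longer than its original window. The core of the head is at most $3\eps$ shorter than its original window. Since there is at least one guest, the yield is at least $\lambda$.

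\textbf{Case $s<6\eps$.} Shift the original windows by $2\eps$. The intervals $[a+s+2\eps,b+2\eps)$ are disjoint and have total length at least $\lambda$. For a guest, this interval is contained in the core. For the head, the core misses at most $3\eps$ of it if $\delta=0$, and at most $6\eps$ if $\delta=6\eps$. So the union of the cores has measure at least $\lambda-6\eps$. Since $s^+\le6\eps$, the block of Step 3 adds $[H+12\eps,H+18\eps)$ to the yield, and this interval is disjoint from all cores.
\end{proof}

\subsection{Tame Instances}

Let
\[
R=\{(1+k\eps)2^e: k,e\in\mathbb Z,\ 0\le k<1/\eps\}\cap[\eps^3,2],\qquad B=4\eps^{-4},\qquad Q=B\,|R|.
\]
We have $|R|=\oh(\eps^{-1}\log(1/\eps))$ and $\eps^3,\eps^2,1,2\in R$. For $x\in[\eps^3,2]$ let $\up{x}$ be the least element of $R$ that is at least $x$. Then $\up{x}\le(1+\eps)x$.

\begin{definition}[Tame Instances]
An instance is \emph{tame} if all its setup and processing times belong to $R$ and every class has at most $Q$ jobs. The \emph{type} of a class consists of its setup time and the multiset of its processing times.
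\end{definition}

We use the following form of a result of Jansen, Kahler, Pirotton and Tutas~\cite{JKPT24}; see also Rohwedder~\cite{Roh25}. Appendix~\ref{app:choice} contains a proof.

\begin{lemma}\label{lem:choice}
Let $V_1,\dots,V_K\subseteq\{-Q,\dots,Q\}^r$ be nonempty, let $n_1,\dots,n_K\le N$ be nonnegative integers, and let $b\in\mathbb Z^r$, where $Q,N\ge2$. We wish to choose $n_\kappa$ vectors from $V_\kappa$ for every $\kappa$, with repetitions allowed, so that the sum of all chosen vectors is at most $b$ in every coordinate. In time $(KQr)^{\oh(r)}\log N$ one can find the multiplicities of such a choice or decide that there is none.
\end{lemma}

\begin{theorem}\label{thm:tame}
Consider a tame instance with $\oh(n)$ classes of $K$ different types. There is an algorithm with running time
\[
(K/\eps)^{\oh(\eps^{-1}\log(1/\eps))}\log n+n\cdot(1/\eps)^{\oh(1)}
\]
that has the following properties.
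\begin{enumerate}[(i),nosep]
\item If it rejects, the instance has no plan with horizon $1+30\eps$.
\item Otherwise it returns a plan with horizon $1+50\eps$ and an assignment of its blocks to machines. Class $i$ has at most $|C_i|$ tracks, each with $\oh(1/\eps)$ blocks.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=1/\eps+50$ be the number of cells in $[0,1+50\eps)$. We use vectors with one coordinate for each of these cells and one for each size $\rho\in R$. Their dimension is $r=L+|R|=\oh(\eps^{-1}\log(1/\eps))$. Let $e_\rho$ be the unit vector of size $\rho$, and let $\mathbf 1_U$ be the indicator vector of a union $U$ of cells.

A track $(s,\lambda)$ with $s+\lambda\in R$ can be \emph{represented} by $e_{s+\lambda}$, which means that it is whole. It can also be represented by $\mathbf 1_U$ for any $U$ with $s$-yield at least $\lambda$, which means that it is aligned. For a type $\kappa=(s,C)$, consider all families of at most $|C|$ tracks with setup $s$ and sizes in $R$ whose lengths cover $C$. Let $V_\kappa$ be the set of all vectors obtained by representing every track of such a family and adding up. Let $n_\kappa$ be the number of classes of type $\kappa$.

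One more set $V_0$ describes the containers. It consists of the zero vector and all vectors
\[
\mathbf 1_D-\sum_{\rho\in R}z_\rho e_\rho,\qquad D\text{ a grid interval},\quad z\in\mathbb Z_{\ge0}^R,\quad\sum_{\rho\in R}\rho z_\rho\le|D| .
\]
Such a vector stands for a container with $z_\rho$ slots of size $\rho$. Put $n_0=mL$. Let $b$ be $m$ in the cell coordinates and $0$ in the size coordinates. All entries of vectors in $V_0$ and the $V_\kappa$ have absolute value at most $Q$. We apply Lemma~\ref{lem:choice} and reject if there is no solution, in particular if some $V_\kappa$ is empty.

(i) Suppose that there is a plan with horizon $1+30\eps$. We may assume that class $i$ has at most $|C_i|$ tracks. Lengthen every track until its size belongs to $R$. By Note~\ref{note:stretch} there is a layout with horizon $(1+\eps)(1+30\eps)\le1+32\eps$. By Theorem~\ref{thm:grid} there is a grid layout with horizon $1+50\eps$. It has at most $mL$ containers, since each of the $L$ cells lies in at most $m$ of them. Its classes and containers, padded with zero vectors, form a solution.

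(ii) In a solution, the size coordinates guarantee a slot for every whole track. The cell coordinates guarantee that each cell lies in at most $m$ footprints and containers. So we obtain a grid layout, and hence a plan, with horizon $1+50\eps$. A sweep over the $L$ cells assigns the containers and the blocks of aligned tracks to machines.

To compute $V_\kappa$, enumerate the at most $(Q+1)^{|R|}$ multisets of track sizes and test which of them cover $C$. For each that does, add the tracks one at a time, keeping a table of the at most $(Q+1)^r$ reachable vectors with one witness each. A track has at most $2^L+1$ representations. So each $V_\kappa$ takes time $Q^{\oh(r)}$, and the same holds for $V_0$ by direct enumeration.

There are at most $|R|(Q+1)^{|R|}$ possible types, so the type of a class can be located in a search tree in time $(1/\eps)^{\oh(1)}$. Handing out the chosen vectors, filling the slots and performing the sweep take time $n\cdot(1/\eps)^{\oh(1)}$, as $m<n$. Together with Lemma~\ref{lem:choice} this gives the running time.
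\end{proof}

\subsection{General Instances}

We transform the given instance $I$ into a tame instance with few types. Let $I_k$ be the instance after Step $k$ of Algorithm~\ref{alg:main}. With each step we show that little is lost if $\OPT\le1$.

\begin{algorithm}[h]
\caption{A $(1+50\eps)$-dual Approximation}
\label{alg:main}
\begin{enumerate}[1.,nosep]
\item Replace the classes with setup time below $\eps^2$ by classes of one job with setup time $\eps^2$
\item Bundle the jobs shorter than $\eps^3$ and round all setup and processing times up to $R$
\item Split the classes into classes of at most $Q$ jobs
\item Average similar processing times within each class
\item Apply Theorem~\ref{thm:tame}; reject if it rejects, and otherwise turn its plan into a schedule for $I$
\end{enumerate}
\end{algorithm}

\para{Step 1.}
Call a class \emph{light} if $s_i<\eps^2$. A job of a light class is \emph{long} if $t_j\ge\eps$ and \emph{short} otherwise. Every long job becomes a class of its own with setup time $\eps^2$.

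The short jobs are treated in the manner of Batch Wrapping~\cite{DJ19}. Form one list that contains, for each light class with short jobs, its setup followed by its short jobs. Cut the list greedily into \emph{packs}, closing a pack as soon as its load reaches $\eps$. Every pack has load less than $2\eps$. If the last pack has load less than $\eps$, pad it to $\eps$. Each pack becomes a class with setup time $\eps^2$ and one job, whose length is the load of the pack. In the resulting instance $I_1$ all setup times are at least $\eps^2$.

\begin{lemma}\label{lem:step1}
If $\OPT\le1$, then $I_1$ has a plan with horizon $1+23\eps$.
\end{lemma}
\begin{proof}
Let $I_1^0$ be $I_1$ with the setup times of the new classes set to zero. Take a schedule for $I$ with makespan at most $1$. Let $v_u$ be the time that machine $u$ spends on setups of light classes and on short jobs. Then $\sum_uv_u$ is at least the load of the list. Give packs to machine $u$ until their unpadded load reaches $v_u$, and then go on to the next machine. All packs get assigned, and machine $u$ receives load at most $v_u+3\eps$, including the padding.

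Each machine processes its packs preemptively, in the time just freed and in $[1,1+3\eps)$. Everything else stays in place. The freed time never separates a job of a non-light class from its setup. So $I_1^0$ has a schedule with makespan at most $1+3\eps$.

By Lemma~\ref{lem:plans}, $I_1^0$ has a plan with this horizon. We may assume that a new class with processing time $t$ has the single track $(0,t)$. Since $t\ge\eps$, Note~\ref{note:stretch} lets us replace this track by $(0,t+\eps^2)$ at horizon $(1+\eps)(1+3\eps)\le1+5\eps$. Theorem~\ref{thm:grid} gives a grid layout with horizon $1+23\eps$. If $(0,t+\eps^2)$ is whole, its block also serves the track $(\eps^2,t)$. If it is aligned, the same is true of its blocks, because $0^+=\eps\ge\eps^2$.
\end{proof}

\para{Step 2.}
As is common for setup problems (cf.~\cite{JL16,JKMR19}), we merge tiny jobs. In each class, concatenate the jobs shorter than $\eps^3$ greedily into \emph{bundles}, closing a bundle as soon as its length reaches $\eps^3$. Pad the last bundle of the class to length $\eps^3$ if necessary. From now on a bundle is a single job, of length less than $2\eps^3$. Then replace every setup and processing time $x$ by $\up{x}$. All these values now lie in $R\cap[\eps^3,1]$.

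\begin{lemma}\label{lem:step2}
If $I_1$ has a plan with horizon $H$, then $I_2$ has one with horizon $(1+2\eps)(1+\eps)H$.
\end{lemma}
\begin{proof}
Let $\Lambda$ with $q=|\Lambda|\ge1$ cover a class $C$. Let $C'$ be the class after bundling, and let $\Lambda'$ arise by adding $2\eps^3$ to every element of $\Lambda$. For $k\le q$ we have $C'(k)\le C(k)+2\eps^3k\le\Lambda'(k)$. For $k>q$, the value $C'(k)$ is at most the total length of $C$ plus $\eps^3$, which is at most $\Lambda'(q)$. So $\Lambda'$ covers $C'$, and $(1+\eps)\Lambda'$ covers the rounded class. Since $s\ge\eps^2$, each new track $(\up{s},(1+\eps)(\lambda+2\eps^3))$ has size at most $(1+\eps)(1+2\eps)(s+\lambda)$. Now apply Note~\ref{note:stretch}.
\end{proof}

\para{Step 3.}
While a class has more than $B$ jobs and contains $B$ jobs of equal length, move these $B$ jobs to a new class with the same setup time. At the end every class has at most $B|R|=Q$ jobs.

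\begin{lemma}\label{lem:step3}
If $I_2$ has a plan with horizon $H\le2$, then $I_3$ has one with horizon $(1+\eps)H$.
\end{lemma}
\begin{proof}
Let $\Lambda$ cover $C$, and let $C'$ be what remains of $C$ after $B$ jobs of length $p$ are moved out. Write $\Lambda$ as $2\ge\lambda_1\ge\lambda_2\ge\cdots$ and continue this sequence with zeros. Put $w_a=\lambda_{a+1}+\dots+\lambda_{a+B}$. Then $w_0\ge C(B)\ge Bp$ and $w_{a-1}-w_a\le2$. So the least $a\ge0$ with $w_a\le Bp$ satisfies $w_a\ge Bp-2$. Give the tracks among $\lambda_{a+1},\dots,\lambda_{a+B}$ to the new class, and let $\Lambda'$ be the rest.

The multiset $\Lambda'$ covers $C'$. Indeed, for $k\le a$ we have $\Lambda'(k)=\Lambda(k)\ge C'(k)$, and for $k>a$ we have
\[
\Lambda'(k)=\Lambda(k+B)-w_a\ \ge\ C(k+B)-Bp\ \ge\ C'(k).
\]
We can therefore repeat the argument for all new classes without any loss for the remainder.

At the end, multiply all track lengths once by $1+\eps$, using Note~\ref{note:stretch}. As $Bp\ge B\eps^3=4/\eps$, the tracks of a new class now have total length at least $(1+\eps)(1-\eps/2)Bp\ge Bp$. There are at most $B$ of them. So for $k\le B$ the $k$ longest have total length at least $kp$, and the new class is covered.
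\end{proof}

\para{Step 4.}
Let $\theta=\sqrt\eps$. Sort each class as $t_1\ge t_2\ge\cdots$, and group the jobs according to the pair
\[
\big(\lfloor\log_{1+\theta}j\rfloor,\ \lfloor\log_{1+\theta}t_j\rfloor\big).
\]
Both entries are monotone in the rank $j$. So every group is a run of consecutive jobs, and a class has $\oh(\theta^{-1}\log(Q/\eps^3))=\oh(\eps^{-1/2}\log(1/\eps))$ groups. Give every job of a group the length $\up{(1+\eps)\bar t\,}$, where $\bar t$ is the average length in the group. The resulting instance $I_4$ is tame.

\begin{lemma}\label{lem:step4}
Let $\hat C$ be the class obtained from $C$ in Step 4. Then $C(k)\le\hat C(k)\le(1+\eps)^2C(k)$ for all $k$. The number $K$ of types in $I_4$ satisfies $\log K=\oh(\eps^{-1/2}\log^2(1/\eps))$.
\end{lemma}
\begin{proof}
Let $\bar C$ arise from $C$ by replacing each length with the average of its group. This preserves the sorted order. It suffices to consider $k\le|C|$. Let $k$ lie in the group with ranks $a,\dots,b$ and average $\bar t$. Then $C(k)-\bar C(k)=\sum_{j=a}^k(t_j-\bar t)$. This sum is nonnegative and vanishes for $k=b$. Hence it is at most
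\[
(b-a)(t_a-t_b)\ \le\ \theta a\cdot\theta t_b\ =\ \eps\,a\,t_b\ \le\ \eps\,\bar C(k).
\]
It follows that $C(k)\le(1+\eps)\bar C(k)\le\hat C(k)\le(1+\eps)^2\bar C(k)\le(1+\eps)^2C(k)$.

A type is determined by a setup time in $R$ and, for each group, a length in $R$ and a multiplicity of at most $Q$. This gives the bound on $K$.
\end{proof}

\para{Step 5.}
Suppose that Theorem~\ref{thm:tame} returns a plan for $I_4$. By Lemma~\ref{lem:step4} it is also a plan for $I_3$. It remains a plan when we lower all setup and processing times to their values before the rounding of Step 2. We turn it into a schedule by Lemma~\ref{lem:plans}. Treating the parts of a split class as different classes only adds setups, so the schedule stays feasible when the parts are reunited. The pieces of a bundle do not overlap in time, and we process the jobs of the bundle in them one after another.

It remains to open the packs. The class of a pack still has one job. So it has one track, whose blocks are pairwise disjoint. Lay the items of the pack into the windows of these blocks in chronological order, cutting items at the ends of windows. In front of each window there is time $\eps^2$. We use it to set up the class of the first item, or remainder of an item, in that window. A setup from the list that has been cut is replaced by idle time.

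Now every job piece in a window follows either a complete setup of its class inside the window or the setup in front of the window, with no other class in between. No job runs in parallel with itself, because the windows are disjoint. The long jobs of light classes simply use their own shorter setups.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(i) Let $\OPT\le T=1$. We apply Lemmas~\ref{lem:step1}, \ref{lem:step2} and~\ref{lem:step3}, and then Lemma~\ref{lem:step4} together with Note~\ref{note:stretch}. They give a plan for $I_4$ with horizon
\[
(1+23\eps)(1+2\eps)(1+\eps)^4\ \le\ e^{29\eps}\ \le\ 1+29\eps+841\eps^2\ \le\ 1+30\eps ,
\]
where we used $\eps\le1/1024$. In particular all intermediate horizons are at most $2$, as Lemma~\ref{lem:step3} requires. By Theorem~\ref{thm:tame}(i) the algorithm does not reject.

(ii) If the algorithm does not reject, it has a plan for $I_4$ with horizon $1+50\eps$. Step 5 turns this plan into a feasible schedule for $I$ without using any further time.

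We turn to the running time. All intermediate instances have $\oh(n)$ jobs. Steps 1 to 3 scan the jobs and distribute those of each class into $|R|$ buckets. Step 4 sorts classes of at most $Q$ jobs. In Step 5, Lemma~\ref{lem:plans} is applied to classes with at most $Q$ jobs and $\oh(Q/\eps)$ blocks. Opening bundles and packs is linear in the number of items and pieces. All of this takes time $n\cdot(1/\eps)^{\oh(1)}$.

By Theorem~\ref{thm:tame} and Lemma~\ref{lem:step4}, the remaining time is $F\log n$ with
\[
F=(K/\eps)^{\oh(\eps^{-1}\log(1/\eps))}=2^{\oh(\eps^{-3/2}\log^3(1/\eps))}.
\]
The claimed bound follows from $F\log n\le F^2+\log^2n$. If every class of $I$ has at most $d$ jobs, then the same holds in $I_4$. In this case $K\le(|R|+1)^{d+1}$ and $F=2^{\oh(d\,\eps^{-1}\log^2(1/\eps))}$.
\end{proof}

\section{A Fixed Number of Machines}\label{sec:fixed}

For fixed $m$ the forest has only a constant number of preempted tracks, so we can enumerate them.

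\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
By Lemmas~\ref{lem:plans} and~\ref{lem:forest} there is a plan with horizon $\OPT$ whose incidence graph is a forest. It has at most $m$ tracks per class and at most $n$ tracks in total. If track $x$ has $k_x$ blocks, then counting the edges of the forest gives $\sum_x(k_x-1)\le m-1$. So there are fewer than $2n$ blocks. The \emph{split} tracks, which are those with $k_x\ge2$, have at most $2m-2$ blocks together.

Let $\delta=\eps T_{\min}/(6n)$. The endpoints of the blocks and windows cut the time up to the end of the last block into at most $6n$ intervals. Lengthen each of these intervals to the next multiple of $\delta$, on all machines at once. Let $s_i'$ be $s_i$ rounded up to a multiple of $\delta$. Every block of class $i$ now has room for a setup $s_i'$, and no window has become shorter. Redefine the length of each track as $\sum_D(|D|-s_i')$. We obtain a plan for the setup times $s_i'$ in which all endpoints and lengths are multiples of $\delta$. Its horizon $H$ is a multiple of $\delta$ with $H\le\OPT+\eps T_{\min}\le3T_{\min}$, so $H/\delta\le18n/\eps$.

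The algorithm enumerates $H$ and the blocks of the split tracks. For each block it guesses the endpoints, the machine, the class, and the number of the track within the class. There are $(n/\eps)^{\oh(m)}$ possibilities. We discard a guess if a block is not longer than its setup, or if two blocks of the same machine or the same track intersect. The guessed blocks leave at most $3m$ gaps on the machines.

A dynamic program now goes through the classes. For class $i$ it chooses at most $m$ further tracks, each with a length that is a multiple of $\delta$, and one gap for each of them. Together with the split tracks of the class they have to cover $C_i$. The state records the total size placed in each gap, which must not exceed the length of the gap. There are $(n/\eps)^{\oh(m)}$ states and $(n/\eps)^{\oh(m)}$ choices per class.

Every successful run gives a plan with horizon $H$, and the plan constructed above corresponds to a successful run. So the least successful $H$ is at most $(1+\eps)\OPT$. Lemma~\ref{lem:plans} turns the plan into a schedule in polynomial time.
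\end{proof}

\section{Conclusion}

Preemptive scheduling with batch setup times has an EPTAS, and it has an FPTAS for fixed $m$. One quantitative question remains: can the running time $2^{\eps^{-1}\log^{\oh(1)}(1/\eps)}+n^{\oh(1)}$ be reached for unrestricted classes? By Note~\ref{note:lower} this would be essentially optimal. We reach it for classes of size $\log^{\oh(1)}(1/\eps)$, but we have not been able to do so in general.

Our integer program has only $r=\oh(\eps^{-1}\log(1/\eps))$ rows. The additional factor $\eps^{-1/2}$ in the exponent comes from the number of class types alone. It would disappear if Lemma~\ref{lem:choice} held with running time $(Qr)^{\oh(r)}(K\log N)^{\oh(1)}$. Chen, Mao and Zhang~\cite{CMZ26} recently obtained an exponent linear in the number of rows for integer programs with bounded variables. Their bound is stated for a fixed number of rows and hides factors that depend on this number, so it does not apply here as it stands.

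Our scheme is not meant for practical use, and the algorithms of~\cite{DJ19,DFJ25} remain preferable for that purpose. It would also be interesting to know whether tracks are useful on uniformly related machines.

\appendix

\section{Multiple-Choice Integer Programs}\label{app:choice}

The following proof is included for completeness. It follows~\cite{JKPT24}, which combines the support bound of Eisenbrand and Shmonin~\cite{ES06} with the halving idea of Jansen and Rohwedder~\cite{JR23}.

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
For $V\subseteq\{-Q,\dots,Q\}^r$ let $V^{(p)}$ be the set of all sums of $p$ vectors from $V$, with $V^{(0)}=\{0\}$. Let $S$ be the least positive integer with $2^S>(S+1)(2SQ+1)^r$. Then $S=\oh(r\log(rQ))$.

Every element of $V^{(p)}$ has a representation that uses fewer than $S$ distinct vectors. To see this, take the representation whose vector of multiplicities is lexicographically largest, and suppose that it uses at least $S$ distinct vectors. By the choice of $S$, two different subsets of these $S$ vectors have the same cardinality and the same sum. We may exchange either subset for the other. One of the two exchanges increases the multiplicity vector lexicographically, a contradiction.

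In such a representation fewer than $S$ multiplicities are odd. So it contains at least $h(p)=\max\{0,\lfloor(p-S)/2\rfloor\}$ disjoint pairs of equal vectors, and therefore
\[
V^{(p)}=V^{(p-2h(p))}+\{2v: v\in V^{(h(p))}\},\qquad 0\le p-2h(p)\le S+1 .
\]
Put $n_{\kappa,0}=n_\kappa$ and $n_{\kappa,\ell+1}=h(n_{\kappa,\ell})$, and define the sumsets
\[
Z_\ell=\sum_\kappa V_\kappa^{(n_{\kappa,\ell})},\qquad Y_\ell=\sum_\kappa V_\kappa^{(n_{\kappa,\ell}-2n_{\kappa,\ell+1})}.
\]
Then $Z_\ell=Y_\ell+\{2z:z\in Z_{\ell+1}\}$. Since $h(p)\le p/2$, we have $Z_\ell=\{0\}$ for some $\ell=\oh(\log N)$. The set $Y_\ell$ lies in $[-W,W]^r$ with $W=KQ(S+1)$. We compute it, with one witness per element, by adding its at most $K(S+1)$ summands one at a time.

For $b'\in\mathbb Z^r$, the set $Z_\ell$ contains a vector that is at most $b'$ if and only if, for some $y\in Y_\ell$, the set $Z_{\ell+1}$ contains a vector that is at most $\lfloor(b'-y)/2\rfloor$. We start this recursion with $b'=b$ at level $0$. By induction, every right-hand side at level $\ell$ is within distance $W+1$ of $b/2^\ell$ in the maximum norm, because $\frac12(W+1+W)+\frac12=W+1$.

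So each level has at most $(2W+3)^r$ right-hand sides, and each of them has at most $(2W+1)^r$ successors. Dynamic programming solves the recursion in time $(KQr)^{\oh(r)}\log N$. The multiplicities are recovered by adding up the witnesses, where the witness of level $\ell$ has weight $2^\ell$.
\end{proof}

\end{document}
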